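\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cH{\mathcal{H}}
\def\ER{\exists\mathbb{R}}

\title{Recognizing Delaunay triangulations\\ of translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A geodesic triangulation of a flat surface is {\it Delaunay} if the two angles facing each edge add up to less than $\pi$. By a theorem of Rivin, a linear program decides whether a given triangulation is the Delaunay triangulation of some flat surface with given cone angles. We consider the same question for translation surfaces, that is, for Abelian differentials in a given stratum, and prove that it is complete for the existential theory of the reals. In particular, it is NP-hard. We also construct Delaunay triangulations whose square-tiled realizations all have a number of squares doubly exponential in the genus.
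\end{abstract}

\section{Introduction}

Delaunay triangulations entered the study of moduli spaces of Abelian differentials through the work of Masur and Smillie~\cite{MS} and of Veech~\cite{V}. They divide an open dense subset of each stratum into finitely many regions, labeled by combinatorial triangulations.

By a {\it triangulation} we mean a finite set of oriented triangles whose sides are glued in pairs so as to form a closed connected oriented surface. Loops and multiple edges are allowed.

\begin{definition}
A \emph{realization} of a triangulation $\tau$ assigns a vector of $\R^2$ to each oriented edge, with opposite vectors for opposite orientations, so that the consecutive sides $z_1,z_2,z_3$ of every triangle satisfy
$$
z_1+z_2+z_3=0,\qquad \det(z_1,z_2)>0.
$$
\end{definition}

Gluing the corresponding plane triangles by translations produces a translation surface. Its cone angle at a vertex has the form $2\pi(k+1)$, and the integer $k$ is the {\it order} of the vertex. Let $\mu$ be a partition of $2g-2$. The realization lies in the stratum $\cH(\mu)$ if the orders of the vertices are the parts of~$\mu$.

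\begin{definition}
A realization is \emph{Delaunay} if, for every edge, the sum of the two angles opposite to it is less than $\pi$. The Delaunay realizations of $\tau$ lying in $\cH(\mu)$ form the \emph{iso-Delaunay region} of $\tau$ in $\cH(\mu)$.
\end{definition}

In order to list the regions of a stratum, one has to know which of them are nonempty. If the triangles may be glued by arbitrary orientation-preserving isometries, then the answer is given by a system of linear inequalities, due to Rivin~\cite{R1,R2}. For translation surfaces we know of no general criterion in the literature, and of no lower bound for the complexity of one.

Our purpose is to determine this complexity exactly. The class $\ER$ consists of the decision problems that reduce in polynomial time to the following one: given a Boolean combination of polynomial equations and inequalities with integer coefficients, decide whether it has a real solution. One has $\mathrm{NP}\subset\ER\subset\mathrm{PSPACE}$, see~\cite{Ma,SCM}.

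\begin{theorem}\label{th-main}
Given a triangulation $\tau$ and a partition $\mu$, it is $\ER$-complete to decide whether the iso-Delaunay region of $\tau$ in $\cH(\mu)$ is nonempty. It is also $\ER$-complete to decide whether $\tau$ has any realization in $\cH(\mu)$. Both assertions remain true if $\mu$ is required to have the form $(k+1,k,1,\dots,1)$.
\end{theorem}

Hence there is no polynomial time analogue of Rivin's criterion unless $\mathrm P=\ER$. Unless $\mathrm{NP}=\ER$, one cannot repair this by adding polynomially many bits of auxiliary data, such as signs or winding numbers. The construction also has a consequence that does not depend on any hypothesis of complexity theory.

\begin{theorem}\label{th-sq}
There is $c>0$ such that, for infinitely many $g$, some stratum of genus $g$ has a nonempty iso-Delaunay region in which every square-tiled surface consists of at least $2^{2^{cg}}$ squares.
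\end{theorem}

\begin{remark}
The orders of the zeroes are part of the input in Theorem~\ref{th-main}, just as the cone angles are in Rivin's theorem, and the proof uses them. We do not settle the problem restricted to the principal or to the minimal strata, nor the problem in which the stratum is not prescribed.
\end{remark}

The plan of the paper is the following. Sec.~\ref{sec:hist} reviews earlier results on realizations of Delaunay triangulations and states the theorem on point configurations from which our reduction starts. In Sec.~\ref{sec:model} we encode triangulations by directed trivalent graphs and show how the order of a single zero controls the directions of many edges. In Sec.~\ref{sec:main} we express systems of inequalities by such graphs and prove Theorem~\ref{th-main}. Sec.~\ref{sec:sq} applies the construction to one particular system and proves Theorem~\ref{th-sq}.

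\section{Delaunay realizability: historical notes}\label{sec:hist}

For flat surfaces with arbitrary rotational holonomy, the realization problem was solved by means of a variational principle for hyperbolic volume.

\begin{theorem}[\cite{R1,R2}]
A triangulation is the Delaunay triangulation of a flat surface with prescribed cone angles if and only if one can assign positive numbers to its corners so that they add up to $\pi$ in each triangle, to the prescribed angle around each vertex, and to less than $\pi$ across each edge.
\end{theorem}

The surface given by this theorem need not have trivial linear holonomy, even if all its cone angles are multiples of $2\pi$. Freedman and Zykoski~\cite{FZ} describe the translation surfaces with a given triangulation as the locus of trivial holonomy in the space of angles. They prove that the iso-Delaunay region is convex in angle coordinates for several families of triangulations, among them those of hyperelliptic components and of arboreal origamis. This is the closest earlier work on the regions considered here.

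The picture is simpler when circumscribed discs are replaced by squares. Zykoski~\cite{Z} shows that the resulting $L^\infty$-isodelaunay regions are convex polytopes in period coordinates. Each of them is given by explicit linear inequalities once the signs of the coordinates of the edges are chosen, so these regions can be listed by linear programming. Theorem~\ref{th-main} shows that the Euclidean regions behave differently, unless $\mathrm{NP}=\ER$.

The model for results of our kind is Mn\"ev's universality theorem. We use the following consequence of it; an exposition is given in~\cite{Ma}.

\begin{theorem}[\cite{Mn,Sh}]\label{th-mnev}
The following problem is $\ER$-complete: given a cyclic order on each three-element subset of $\{1,\dots,n\}$, decide whether there are $n$ points in the plane, no three on a line, such that each triple is oriented counterclockwise in the given order.
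\end{theorem}

Goodman, Pollack and Sturmfels~\cite{GPS} showed, by repeated squaring, that integer realizations of such data may need doubly exponential coordinates. Adiprasito, Padrol and Theran~\cite{APT} proved universality and $\ER$-hardness for Delaunay triangulations of point sets in Euclidean spaces of growing dimension.

These constructions do not transfer directly to a surface. In a point configuration one may prescribe the orientation of every triple, whereas an edge of a triangulated surface belongs to just two triangles. Moreover, a chain of inequalities between directions is not transitive, since the directions may wind around the circle. From the works above we take the general scheme of simulating addition and multiplication geometrically, which goes back to von Staudt, and the use of repeated squaring. We also use the insertion of a cylinder along a saddle connection, a standard surgery; compare~\cite{KZ} and the sums of surfaces in~\cite{FZ}.

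\section{A combinatorial model for triangulated translation surfaces}\label{sec:model}

Denote the coordinates of a vector $a\in\R^2$ by $x(a)$ and $y(a)$. We write $a\prec b$ if $\det(a,b)>0$, and then $\angle(a,b)\in(0,\pi)$ is the angle from $a$ to $b$. In this case $a+b$ lies strictly inside this angle. If $x(a)>0$, the {\it slope} of $a$ is $s(a)=y(a)/x(a)$. For two vectors with $x>0$, the relation $a\prec b$ means $s(a)<s(b)$.

\begin{definition}
A \emph{diagram} is a finite connected directed graph in which every vertex is either a \emph{merge}, with two incoming edges and one outgoing edge, or a \emph{split}, with one incoming edge and two outgoing ones. The two edges of the same kind are the \emph{branches} of the vertex, and the third edge is its \emph{trunk}. At each vertex one branch is declared \emph{lower} and the other \emph{upper}.

A \emph{solution} of a diagram assigns a vector to each edge so that, at every vertex, the lower branch $a$ and the upper branch $b$ satisfy $a\prec b$, and the trunk equals $a+b$.
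\end{definition}

We use the same letter for an edge and for its vector.

To a merge we associate the triangle with vertices $0,a,a+b$, whose consecutive sides are $a,b,-(a+b)$. To a split we associate the triangle with vertices $0,a+b,b$, whose consecutive sides are $a+b,-a,-b$. Each edge of the diagram occurs once with each sign. Gluing its two occurrences gives a triangulation, and the realizations of this triangulation are exactly the solutions of the diagram. In both kinds of triangles, the angles opposite to $a$, to $b$ and to the trunk are, respectively,
\begin{equation}\label{eq-angles}
\angle(a+b,b),\qquad \angle(a,a+b),\qquad \pi-\angle(a,b).
\end{equation}
We call the last of these corners the {\it apex}.

We shall need three standard fragments of diagrams.

\medskip
{\it Adders.} A merging adder has two incoming edges $a,b$, one outgoing edge $c$, and three inner edges $w,w',w''$. Its vertices are
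\begin{itemize}
\item a merge with branches $a\prec w$ and trunk $w'$;
\item a merge with branches $b\prec w'$ and trunk $w''$;
\item a split with trunk $w''$ and branches $c\prec w$.
\end{itemize}
A splitting adder is obtained by reversing all the edges. In any solution one has $c=a+b$. Conversely, any two vectors $a,b$ with $x>0$ extend to the adder: take $w=(0,R)$ with $R$ large. Thus an adder forms a sum without comparing the summands.

\medskip
{\it Cylinders.} To insert a cylinder into an edge, cut the edge into an initial part $c$ and a final part $c'$. Then add a merge with branches $c\prec w$ and trunk $w'$, and a split with trunk $w'$ and branches $c'\prec w$. In any solution $c'=c$. The two new triangles form a parallelogram with bases $c,c'$, whose lateral sides $w$ are glued to one another. Consequently, the two endpoints of $c$ are identified, and the cylinder contributes a sector of angle $\pi$ between them. The same holds for $c'$.

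\medskip
{\it Wheels.} Let $L=2k+3$, where $k\ge2$. A wheel has $L$ vertices $T_1,\dots,T_L$, inner edges $e_1,\dots,e_L$, called {\it spokes}, and outer edges $r_1,\dots,r_L$, called {\it ports}. For $j<L$ the vertex $T_j$ has branches $e_j\prec e_{j+1}$ and trunk $r_j$. It is a split if $j$ is odd and a merge if $j$ is even. The vertex $T_L$ is a merge with branches $e_1\prec r_L$ and trunk $e_L$. So the odd ports enter the wheel and the even ports leave it. In any solution
\begin{equation}\label{eq-ports}
r_j=e_j+e_{j+1}\quad(j<L),\qquad r_L=e_L-e_1,\qquad
\sum_{j\ \mathrm{odd}}r_j=\sum_{j\ \mathrm{even}}r_j .
\end{equation}

The $L$ triangles of a wheel form a disc bounded by the ports. It has one interior vertex, the {\it hub}, at which the odd spokes begin and the even spokes end. The corners at the hub are the apexes of $T_1,\dots,T_{L-1}$ and the corner of $T_L$ opposite to $r_L$. By~\eqref{eq-angles}, the cone angle at the hub equals
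\begin{equation}\label{eq-hub}
(L-1)\pi-\Sigma+\angle(e_1,e_L),\qquad\text{where}\quad
\Sigma=\sum_{j=1}^{L-1}\angle(e_j,e_{j+1}).
\end{equation}
The difference $\Sigma-\angle(e_1,e_L)$ is a nonnegative multiple of $2\pi$. We call a solution {\it tight} if this difference is zero, or, equivalently, if $\Sigma<\pi$. In a tight solution the directions of
\begin{equation}\label{eq-order}
e_1,\ r_1,\ e_2,\ r_2,\ \dots,\ e_L,\ r_L
\end{equation}
follow one another counterclockwise within an angle smaller than $\pi$.

\medskip
Let $D$ be a diagram consisting of a distinguished wheel and $n$ further vertices. Insert a cylinder into every edge of $D$ except the spokes, and let $\tau(D)$ be the triangulation associated with the resulting diagram. Let $\mu(D)=(k+1,k,1,\dots,1)$, with $n$ parts equal to~$1$.

\begin{proposition}\label{pr-tight}
Every realization of $\tau(D)$ in $\cH(\mu(D))$ restricts to a tight solution of $D$. Conversely, every tight solution of $D$ extends to a Delaunay realization of $\tau(D)$ in $\cH(\mu(D))$.
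\end{proposition}

{\bf Proof.}
Since the two bases of a cylinder carry the same vector, any realization of $\tau(D)$ gives a solution of $D$. Let us find its cone angles.

A triangle of $D$ outside the wheel has a cylinder on each side. Its three corners and the three sectors of angle $\pi$ close up around a single vertex. The angle there is $4\pi$, so we obtain $n$ vertices of order~$1$. In the same way, the boundary corners of the wheel and the sectors along its $L$ ports close up around a single vertex, the {\it rim}. The only other vertex is the hub. The angles at the hub and at the rim add up to $L\pi+L\pi$, so their orders add up to $L-2=2k+1$.

By~\eqref{eq-hub}, the order of the hub is at most $k$, with equality precisely for tight solutions. If the realization lies in $\cH(\mu(D))$, then this order is $k$ or $k+1$, and so the solution is tight. If the solution is tight, then the hub and the rim have orders $k$ and $k+1$, and the realization lies in $\cH(\mu(D))$.

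It remains to choose the cylinders for a given tight solution. In each of them take $|w|=|w'|$ very large. Its two triangles are then isosceles. The angles opposite to $w$ and $w'$ are acute, and the angles opposite to the bases are as small as we wish. This gives the Delaunay inequality for all edges other than the spokes. By~\eqref{eq-angles}, the pairs of angles opposite to the spokes are
$$
\begin{array}{lll}
\angle(r_1,e_2), & \angle(e_L,r_L) & \text{for } e_1,\\[2pt]
\angle(e_{j-1},r_{j-1}),\quad & \angle(r_j,e_{j+1}) & \text{for } e_j,\ 1<j<L,\\[2pt]
\angle(e_{L-1},r_{L-1}), & \pi-\angle(e_1,r_L)\quad & \text{for } e_L.
\end{array}
$$
Each sum is less than $\pi$ because of the order~\eqref{eq-order}. \qed

\section{The realization problem in a stratum}\label{sec:main}

In this section we prove Theorem~\ref{th-main}. We first introduce an intermediate object, in which all vectors lie in a half-plane and can therefore be compared by their slopes.

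\begin{definition}
A \emph{network} consists of the following data.
\begin{itemize}
\item A finite set of \emph{wires}. Each wire has a \emph{left} end and a \emph{right} end; the ends are called \emph{terminals}. One end of each wire is declared \emph{lower} and the other \emph{upper}. Each wire is either \emph{ordinary} or \emph{conducting}.
\item A list of \emph{comparisons} $A\prec B$, where $A$ and $B$ are disjoint nonempty sets of terminals on the same side. Any two of the sets $A$, $B$, $A\cup B$ arising from the list must be nested or disjoint, and distinct comparisons must have distinct unions $A\cup B$.
\end{itemize}
\end{definition}

We write sets of terminals as sums. Once vectors are assigned to the terminals, a comparison is read as a condition on the corresponding sums of vectors. For $p\in\R$ put
$$
\ell_p(a)=y(a)-p\,x(a).
$$
This is a linear function of $a$, and $\ell_p(a)=(s(a)-p)\,x(a)$ whenever $x(a)>0$.

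Suppose that vectors with $x>0$ are assigned to the terminals so that all comparisons hold. We call this assignment an {\it exact solution} if the two ends of each wire carry the same vector. We call it a {\it weak solution} if, for each wire with lower end $a$ and upper end $b$,
\begin{itemize}
\item[(W1)] $s(a)<s(b)$;
\item[(W2)] if the wire is conducting, then $\ell_p(a)<\ell_p(b)$ whenever $p$ is the slope of an end of an ordinary wire.
\end{itemize}

\begin{proposition}\label{pr-net}
From a network with $m\ge2$ wires one can construct, in polynomial time, a diagram $D$ with a distinguished wheel and with $O(m)$ vertices, having the following properties.
\begin{itemize}
\item[(a)] If the network has an exact solution, then $D$ has a tight solution.
\item[(b)] The terminals are edges of $D$, and every tight solution of $D$ whose spokes have $x>0$ restricts to a weak solution of the network.
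\end{itemize}
\end{proposition}

Note that any tight solution can be rotated so as to satisfy the hypothesis of~(b).

\medskip
{\bf Proof.}
Represent each wire by an edge $u$ running from a split, at its left end, to a merge, at its right end. The vertex at the lower end has branches $\alpha_u\prec u$, and the vertex at the upper end has branches $u\prec\beta_u$. Here $\alpha_u$ and $\beta_u$ are new edges, the {\it companions} of $u$. The trunks $u+\alpha_u$ and $u+\beta_u$ of these two vertices will be the lower and the upper terminal of the wire.

List the $2m$ companions in four consecutive groups: the edges $\alpha_u$ of conducting wires, the edges $\alpha_u$ of ordinary wires, the edges $\beta_u$ of ordinary wires, and the edges $\beta_u$ of conducting wires. Take a wheel with $L=4m+1$. Identify the $i$-th companion with the incoming port $r_{2i-1}$ if it leaves a split, and with the outgoing port $r_{2i}$ if it enters a merge.

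Next, choose a rooted binary tree whose leaves are the left terminals and the unused odd ports, such that each left comparison $A\prec B$ is a node whose two subtrees have leaf sets $A$ and $B$. This is possible because the sets involved are nested or disjoint. Direct the tree away from the root. Make each comparison a split with lower branch $A$ and upper branch $B$, and replace each of the other inner nodes by a splitting adder. Do the same for the right terminals and the unused even ports, now directing the tree towards the root and using merges and merging adders. Finally, join the root of the right tree to the root of the left tree by an edge. This is the diagram~$D$.

(a) Give each edge $u$ its vector from the exact solution. For $M,\varepsilon>0$ put
$$
e_j=\varepsilon\,\bigl(1,\,(j-2m-1)M\bigr)\quad(j<L),\qquad
e_L=\varepsilon\,(2,\,4mM),
$$
and define the ports by~\eqref{eq-ports}. All spokes and ports have $x>0$, the inequalities at the vertices of the wheel hold, and $\Sigma<\pi$. The ports $r_1,\dots,r_{2m}$ have slopes at most $-M/2$, and the ports $r_{2m+1},\dots,r_{4m}$ have slopes at least $M/2$. Fix $M$ so large that $\alpha_u\prec u\prec\beta_u$ for all $u$.

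Give each edge of the two trees the sum of the leaves of the subtree it bounds. By the last equality in~\eqref{eq-ports}, the two roots receive the same vector. For small $\varepsilon$ the terminals are close to their values in the exact solution, so the comparisons hold. All summands of the adders have $x>0$, so the solution extends to their inner edges.

(b) By~\eqref{eq-order}, the ports $r_1,\dots,r_{L-1}$ have $x>0$ and increasing slopes. In particular, $\alpha_u\prec\beta_u$. Both coefficients in the identity
$$
u=\frac{\det(u,\beta_u)}{\det(\alpha_u,\beta_u)}\,\alpha_u
+\frac{\det(\alpha_u,u)}{\det(\alpha_u,\beta_u)}\,\beta_u
$$
are therefore positive. Hence $x(u)>0$, both terminals have $x>0$, and
$$
s(\alpha_u)<s(u+\alpha_u)<s(u)<s(u+\beta_u)<s(\beta_u).
$$
This proves (W1). Each edge of the two trees carries the sum of the corresponding leaves, so all comparisons hold. Now let $u$ be conducting, and let $p$ be the slope of an end of an ordinary wire. The order of the four groups gives $s(\alpha_u)<p<s(\beta_u)$. So $\ell_p(\alpha_u)<0<\ell_p(\beta_u)$, and (W2) follows. \qed

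\medskip
By a {\it basic system} we mean a finite collection of conditions on real variables, each of one of the following four forms, where the letters denote variables that need not be distinct:
\begin{itemize}
\item[(A)] $u<v$;
\item[(B)] $c<a$, \ $c<b$, \ $a+b<c+d$;
\item[(B$'$)] $c>a$, \ $c>b$, \ $a+b>c+d$;
\item[(C)] $p>u>q>v>r$, \ $(u-q)(v-r)>(p-u)(q-v)$.
\end{itemize}

\begin{proposition}\label{pr-sys}
From a basic system one can construct, in polynomial time, a network whose number of wires is linear in the number of conditions, having the following properties.
\begin{itemize}
\item[(a)] If the system has a solution, then the network has an exact solution.
\item[(b)] To each variable $v$ there corresponds a terminal $P_v$, and for every weak solution of the network the numbers $s(P_v)$ solve the system.
\end{itemize}
\end{proposition}

{\bf Proof.}
We build the network piece by piece and check both properties for each piece. Comparisons belonging to different pieces involve disjoint sets of terminals.

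\medskip
{\bf Step 1. Links.} A {\it link} from a terminal $P$ to a terminal $Q$ is a chain of ordinary wires. Here $P$ is the lower end of the first wire and $Q$ is the upper end of the last one. For consecutive wires, the upper end $X$ of the earlier one and the lower end $Y$ of the later one lie on the same side, and we impose $X\prec Y$. We use two wires if $P$ and $Q$ are to lie on the same side, and three wires otherwise.

In a weak solution, (W1) gives $s(P)<s(Q)$. Conversely, any vectors $P,Q$ with $x>0$ and $s(P)<s(Q)$ extend to an exact solution of the link, whatever their lengths are.

\medskip
{\bf Step 2. Variables.} The comparisons in Steps 3 and 4 contain symbols $v^+$ and $v^-$, where $v$ is a variable. These denote terminals, which we call {\it probes}. Each condition of the system uses its own probes, and different letters of a condition have different probes even if they denote the same variable.

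Suppose that $v$ has $i$ probes $v^+$ and $i'$ probes $v^-$ altogether. Introduce left terminals $P_v,U_1,\dots,U_i$ and $Q_v,V_1,\dots,V_{i'}$, with the comparisons
\begin{align*}
P_v+U_1+\dots+U_{j-1}&\prec U_j && (1\le j\le i),\\
V_j&\prec Q_v+V_1+\dots+V_{j-1} && (1\le j\le i').
\end{align*}
Add a link from $Q_v$ to $P_v$, a link from $U_j$ to the $j$-th probe $v^+$, and a link from the $j$-th probe $v^-$ to $V_j$.

Given a weak solution, define the value of the variable by $v=s(P_v)$. Induction on $j$ gives $s(U_j)>v$ and $s(V_j)<s(Q_v)<v$. Hence all the probes satisfy
\begin{equation}\label{eq-probe}
s(v^-)<v<s(v^+).
\end{equation}
Since $P_v$ is an end of an ordinary wire, (W2) applies with $p$ equal to the value of any variable.

Conversely, take a number $v$ and vectors for the probes that have $x>0$ and satisfy~\eqref{eq-probe}. They extend to an exact solution of this piece. Indeed, give $P_v,Q_v,U_j,V_j$ the slopes $v$, $v-\eta$, $v+j\eta$, $v-(j+1)\eta$, with small $\eta>0$, and use Step~1.

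In proving (a), we shall always start from a solution of the system and put
$$
v^{\pm}=\varepsilon\,(1,\,v\pm\varepsilon),
$$
where $\varepsilon>0$ is sufficiently small. Condition (A) is then represented by the comparison $u^+\prec v^-$ on the left side, and both properties are clear for it. In the same way we impose the inequalities between single variables that are contained in (B), (B$'$) and (C). We may use them below.

\medskip
{\bf Step 3. Sums.} For a condition (B), introduce three conducting wires $S,H,K$ whose upper ends are on the right. Subscripts $\mathsf l$ and $\mathsf r$ indicate their left and right ends. On the left side impose
$$
a^+\prec S_{\mathsf l}+H_{\mathsf l}.
$$
On the right side put $X=S_{\mathsf r}+d^-+K_{\mathsf r}$ and impose
$$
S_{\mathsf r}\prec d^-,\qquad b^+\prec X,\qquad X+b^++H_{\mathsf r}\prec c^-.
$$

Consider a weak solution, and let $w=x(S_{\mathsf r})$. Since $s(X)>b>c$ and $x(X)>w$, we have $\ell_c(X)>(b-c)w$. Also $\ell_c(b^+)>0$. The last comparison gives $\ell_c(X+b^++H_{\mathsf r})<0$, and therefore
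$$
\ell_a(H_{\mathsf r})<\ell_c(H_{\mathsf r})<-(b-c)w.
$$
Furthermore, $s(S_{\mathsf r})<d$ gives $\ell_a(S_{\mathsf r})<(d-a)w$. Now the left comparison and (W2) imply
$$
0<\ell_a(S_{\mathsf l})+\ell_a(H_{\mathsf l})
<\ell_a(S_{\mathsf r})+\ell_a(H_{\mathsf r})<(c+d-a-b)\,w,
$$
which is (B).

Conversely, let (B) hold. Choose $\delta$ with $0<2\delta<c+d-a-b$, and give the wires the vectors
$$
S=(1,\,d-2\varepsilon),\qquad K=(\varepsilon,\,b-d+\delta),\qquad
H=(\varepsilon,\,c-b-2\delta).
$$
Then $S\prec d^-$. As $\varepsilon\to0$, the slopes of $S+H$, of $X$ and of $X+b^++H$ tend to $c+d-b-2\delta>a$, to $b+\delta$ and to $c-\delta$, respectively. So all the comparisons hold for small $\varepsilon$.

For a condition (B$'$) we take the mirror image of this piece. That is, we reverse all comparisons, exchange the superscripts $+$ and $-$, and exchange the lower and upper ends of $S,H,K$. Changing the signs of $y$ and of all variables turns the argument above into the required one.

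\medskip
{\bf Step 4. Products.} For a condition (C), introduce four conducting wires $S,T,H,K$. The upper end of $S$ is on the left, and the upper ends of $T,H,K$ are on the right. Impose
$$
\begin{array}{lll}
S_{\mathsf l}\prec u^-,\quad & p^+\prec S_{\mathsf l}+u^-+H_{\mathsf l},\quad & r^+\prec T_{\mathsf l}+K_{\mathsf l},\\[3pt]
T_{\mathsf r}\prec v^-, & q^+\prec T_{\mathsf r}+v^-+S_{\mathsf r}, & H_{\mathsf r}+K_{\mathsf r}\prec r^-.
\end{array}
$$

Consider a weak solution, and let $w_1=x(S_{\mathsf l})$, $w_2=x(T_{\mathsf r})$. The first column gives $s(S_{\mathsf l})<u$ and $s(T_{\mathsf r})<v$. Since $\ell_p(u^-)<0$ and $\ell_q(v^-)<0$, the second column gives
$$
\ell_p(H_{\mathsf l})>(p-u)w_1,\qquad \ell_q(S_{\mathsf r})>(q-v)w_2.
$$
Using (W2), the third column, and $r<p$, we obtain
\begin{align*}
(u-q)w_1&>\ell_q(S_{\mathsf l})>\ell_q(S_{\mathsf r})>(q-v)w_2,\\
(v-r)w_2&>\ell_r(T_{\mathsf r})>\ell_r(T_{\mathsf l})>-\ell_r(K_{\mathsf l})>-\ell_r(K_{\mathsf r})\\
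&>\ell_r(H_{\mathsf r})>\ell_r(H_{\mathsf l})>\ell_p(H_{\mathsf l})>(p-u)w_1.
\end{align*}
The extreme terms are positive, and the product of the two inequalities is~(C).

Conversely, let (C) hold. Choose $w$, and then $h$ and $\kappa$, so that
$$
\frac{p-u}{v-r}<w<\frac{u-q}{q-v},\qquad p-u<h<\kappa<(v-r)w.
$$
Give the wires the vectors
$$
S=(1,\,u-2\varepsilon),\quad T=w\,(1,\,v-2\varepsilon),\quad
H=(\varepsilon,\,h),\quad K=(\varepsilon,\,-\kappa).
$$
The comparisons of the first column hold. As $\varepsilon\to0$, the slopes of the sums in the second column tend to $u+h>p$ and to $(u+wv)/(1+w)>q$. The slopes of the sums in the third column tend to $v-\kappa/w>r$ and to $-\infty$. So all the comparisons hold for small $\varepsilon$. \qed

\medskip
{\bf Proof of Theorem~\ref{th-main}.}
We first check that both problems belong to $\ER$. Take the coordinates of the edges as unknowns. Let a corner be bounded by the vectors $a\prec b$ issuing from its vertex. The cotangent of its angle is $\langle a,b\rangle/\det(a,b)$. The Delaunay condition for an edge says that the sum of two such cotangents is positive, which is a polynomial inequality after clearing the positive denominators. The cone angle at a vertex is $2\pi$ times the number of its corners with $y(a)\le0<y(b)$. These numbers, as well as a bijection between the vertices and the parts of $\mu$, can be described with polynomially many further unknowns taking the values $0$ and~$1$.

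We turn to hardness. Given a basic system, apply Propositions~\ref{pr-sys} and~\ref{pr-net} to obtain a diagram $D$. If the system has a solution, then $\tau(D)$ has a Delaunay realization in $\cH(\mu(D))$, by parts (a) of these propositions and by Proposition~\ref{pr-tight}. If $\tau(D)$ has any realization in $\cH(\mu(D))$, then the system has a solution, by Proposition~\ref{pr-tight} and parts~(b). It therefore suffices to reduce the problem of Theorem~\ref{th-mnev} to the solvability of a basic system.

Basic conditions do not change if a constant is added to all the variables. Hence we may single out one variable $o$ and assume that $o=0$. We can require a variable to be positive by~(A). For positive $X,Y,Z$, the conditions
\begin{equation}\label{eq-sum}
X+Y<Z\qquad\text{and}\qquad \max(X,Y)<Z<X+Y
\end{equation}
are (B) with $(a,b,c,d)=(X,Y,0,Z)$ and (B$'$) with $(a,b,c,d)=(X,Y,Z,0)$, respectively.

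For positive $\alpha,\beta,\gamma,\delta$, consider the condition
\begin{equation}\label{eq-four}
\alpha<\beta,\qquad \beta\gamma<\alpha\delta.
\end{equation}
To express it, introduce new variables $v,r$. Impose (B$'$) with $(a,b,c,d)=(0,0,\gamma,v)$, which says that $v<-\gamma$. Impose (B) with $(a,b,c,d)=(0,0,r,\delta)$, which says that $-\delta<r<0$. Finally, impose (C) with $(p,u,q)=(\beta,\alpha,0)$, which says that $\beta>\alpha>0>v>r$ and $\alpha|r|>\beta|v|$. These conditions imply~\eqref{eq-four}. Conversely, \eqref{eq-four} implies $\gamma<\delta$, and then $v=-\gamma-\varepsilon$, $r=-\delta+\varepsilon$ satisfy them for small $\varepsilon$.

Let $E$ be a positive variable. Taking $(\alpha,\beta,\gamma,\delta)$ equal to $(Z,X,Y,E)$ or to $(X,E,Z,Y)$, we can express each of the conditions
\begin{equation}\label{eq-prod}
\frac{XY}{E}<Z<X\qquad\text{and}\qquad \Bigl(Z<\frac{XY}{E},\ \ X<E\Bigr).
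\end{equation}

Now take an instance of the problem in Theorem~\ref{th-mnev}. After a translation, we may require the coordinates $x_i,y_i$ of the points to lie in the interval $(0,E)$. A triple $(i,j,l)$ is oriented counterclockwise if and only if
\begin{equation}\label{eq-det}
\frac{x_jy_i+x_ly_j+x_iy_l}{E}<\frac{x_iy_j+x_jy_l+x_ly_i}{E}.
\end{equation}
For each triple introduce ten positive variables. Let $Z_1,Z_2,Z_3$ bound the three terms on the left from above, by the first condition in~\eqref{eq-prod}. Impose $Z_1+Z_2<Z_4$ and $Z_4+Z_3<Z_5$. Let $Z_1',Z_2',Z_3'$ bound the three terms on the right from below, by the second condition in~\eqref{eq-prod}. Let $Z_4'$ and $Z_5'$ bound $Z_1'+Z_2'$ and $Z_4'+Z_3'$ from below, by the second condition in~\eqref{eq-sum}. Finally, impose $Z_5<Z_5'$.

These conditions imply~\eqref{eq-det}. If~\eqref{eq-det} holds, then they are satisfied by taking each new variable sufficiently close to the quantity it bounds; here we use that $XY/E<X$ for $Y<E$. We have obtained a basic system of polynomial size that is solvable exactly when the required points exist. \qed

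\section{Square-tiled realizations: a case study}\label{sec:sq}

A translation surface is {\it square-tiled} if it is glued from unit squares, with its zeroes at their corners. Equivalently, all its saddle connections have vectors in $\Z^2$. An iso-Delaunay region is an open cone in a vector space defined by linear equations with integer coefficients. Hence it contains square-tiled surfaces whenever it is nonempty. In this section we estimate their size for the regions that encode repeated squaring.

We use the standard fact that the local Delaunay inequalities imply the empty disc property.

\begin{theorem}[see \cite{MS,BS}]\label{th-disc}
Each triangle of a Delaunay realization is inscribed in a Euclidean disc that is isometrically immersed in the surface and has no vertices in its interior.
\end{theorem}

{\bf Proof of Theorem~\ref{th-sq}.}
With the normalization $o=0$, consider the following conditions on positive variables $E,X_0,\dots,X_n$:
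$$
X_0+X_0<E;\qquad X_{j+1}<\frac{X_j^2}{E},\quad X_j<E\qquad(0\le j<n).
$$
By~\eqref{eq-sum} and~\eqref{eq-prod}, they form a basic system with $O(n)$ conditions. The system is solvable, and every solution, whether normalized or not, satisfies
\begin{equation}\label{eq-small}
0<\frac{X_n-o}{E-o}<2^{-2^n}.
\end{equation}
Let $D$ be the corresponding diagram. The iso-Delaunay region of $\tau(D)$ in $\cH(\mu(D))$ is nonempty. Its genus $g$ tends to infinity with $n$ and satisfies $g\le Cn$ for an absolute constant~$C$.

Take a square-tiled surface with $N$ squares in this region. Its diameter is at most $\sqrt2\,N$. The radius of a disc from Theorem~\ref{th-disc} is at most the distance from its center to the nearest vertex. Consequently, all the edges of $\tau(D)$ have length at most $R=2\sqrt2\,N$.

By Proposition~\ref{pr-tight}, the surface gives a tight solution of $D$ in integer vectors. Apply to it the linear map
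$$
z\longmapsto\bigl(\det(z,e_L)+\det(e_1,z),\ \det(e_1,z)\bigr).
$$
This map sends $e_1$ and $e_L$ to $(\Delta,0)$ and $(\Delta,\Delta)$, where $\Delta=\det(e_1,e_L)>0$. So it preserves orientation, and the result is a tight solution whose spokes have $x>0$. Its vectors have integer coordinates, with $|x|\le2R^2$ and $|y|\le R^2$.

By parts (b) of Propositions~\ref{pr-net} and~\ref{pr-sys}, the slopes of certain of these vectors solve the system. These slopes are at most $R^2$ in absolute value, and two distinct ones differ by at least $1/(4R^4)$. Inequality~\eqref{eq-small} now gives
$$
2^{2^n}<8R^6=2^{12}N^6.
$$
Since $n\ge g/C$, it follows that $N\ge2^{2^{cg}}$ with $c=1/(2C)$, for all sufficiently large~$n$. \qed

\end{document}
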